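\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\prob}{\mathrm{P}}
\newcommand{\code}{\mathcal{C}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\PR}{P_{\mathrm{R}}}
\newcommand{\PM}{P_{\mathrm{MRD}}}
\newcommand{\PC}{P_{\mathrm{C}}}
\newcommand{\PK}{P_{\mathrm{KK}}}
\newcommand{\NR}{N_{\mathrm{R}}}
\newcommand{\NS}{N_{\mathrm{S}}}
\newcommand{\JR}{J_{\mathrm{R}}}
\newcommand{\JS}{J_{\mathrm{S}}}
\newcommand{\gR}{g_{\mathrm{R}}}

\begin{document}
\title{A Short Proof of the Decoder Error Probability Bounds for
Rank Metric Codes and Constant-Dimension Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gadouleau and Yan bounded the decoder error probability (DEP) of bounded
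distance decoders for arbitrary rank metric codes, and for their liftings in
the subspace and injection metrics. In this paper we derive all three bounds
from one elementary lemma on random subspaces, proved by taking a union bound
and revealing a basis one vector at a time. The derivation uses no distance
distributions, intersection numbers, volumes of balls, or constant-rank codes.
It also gives more: the subspace and injection bounds hold for every
constant-dimension code, lifted or not, with a smaller constant. Finally, we
give self-contained proofs of the accompanying results, namely the exact
expressions of the DEP, the tightness of the bounds, and the maximality, up to
a scalar, of the DEP of maximum rank distance codes and their liftings.
\end{abstract}

\section{Introduction}\label{sec:intro}

Errors in random network coding can be controlled with \emph{rank metric
codes} \cite{delsarte,gabidulin,roth}, whose codewords are matrices, or with
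\emph{constant-dimension codes} (CDCs) \cite{kk}, whose codewords are
subspaces. The lifting operation \cite{skk} turns a code of the first kind into
one of the second. A bounded distance decoder (BDD) for either kind looks for a
codeword close to what it receives. It may find one that was not sent, and the
probability of this event is its decoder error probability (DEP).

The main results of Gadouleau and Yan \cite{gy} are upper bounds on the DEP
that depend neither on the structure of the code nor on the distance between
the sent and received words. They cover all rank metric codes over an equal row
space channel \cite[Proposition 1]{gy}, and all liftings over a symmetric
operator channel \cite[Propositions 5 and 8]{gy}. In this paper we give a
simpler proof. Our contributions are the following.
\begin{itemize}
\item We bound the probability that a random subspace has a large intersection
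with a wrong codeword (Lemma~\ref{lemma:main}). The only property of the code
that we use is that sufficiently many independent vectors lie in at most one
codeword.

\item The bound for rank metric codes, with the constant of \cite{gy}, follows
by applying the lemma to graphs of matrices (Proposition~\ref{prop:rank}).

\item The bounds in the subspace and injection metrics are the lemma for two
values of a threshold (Proposition~\ref{prop:cdc}). They therefore hold for
\textbf{every} CDC, and their constant decreases, for $q=2$ from about $20.7$
to about $3.5$.
\end{itemize}

In \cite{gy}, the DEP is first expanded over the codewords in terms of
intersection numbers. The distribution of the codewords is then bounded through
the Johnson and Singleton bounds for constant-rank codes \cite{crc}, the
intersection numbers are eliminated by reciprocity and summation identities,
and the volume of a ball is estimated. These steps are carried out once for
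matrices and once more for subspaces. Our proof of the bounds needs none of
them, and treats both settings at once. So that the results of \cite{gy} are
recovered at full strength, we also prove the exact expressions and
intermediate bounds stated there (Propositions~\ref{prop:rank_exact}
and~\ref{prop:cdc_exact}), the comparison with maximum rank distance (MRD)
codes (Corollaries~\ref{cor:mrd} and~\ref{cor:kk}), and tightness
(Propositions~\ref{prop:rank_tight} and~\ref{prop:cdc_tight}). These
complements play no part in the proof of the bounds. Their proofs are largely
condensed forms of the counting in \cite{gy,crc}, and we claim no new idea for
them.

Bounds of this type go back to McEliece and Swanson \cite{ms}, who used the
fact that a Reed--Solomon codeword is determined by any information set.
Tolhuizen \cite{tolhuizen} treated more general codes and channels in the
Hamming metric. The method of \cite{ms} was adapted to MRD codes in
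\cite{gy08}, where errors of rank below the minimum distance require a separate
computation. We borrow the information set idea from these works. Its form for
subspaces underlies the packing bound of Wang, Xing, and Safavi-Naini
\cite{wxs}, and a union over subspaces like ours is used in \cite{gy08} to
estimate the volume of a rank ball. The simplification comes from taking this
union first, inside the received space. What remains is then a problem of error
detection, with no decoding radius in it.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:lemma} proves
the lemma. Sections~\ref{sec:rank} and~\ref{sec:cdc} apply it to rank metric
codes and to CDCs. The proofs of the complements are in the Appendix.

\section{Preliminaries}\label{sec:prelim}

Let $\F=\mathrm{GF}(q)$. There are
$\alpha(m,u)=\prod_{i=0}^{u-1}(q^m-q^i)$ linearly independent $u$-tuples in
$\F^m$, and the set $E_r(q,n)$ of $r$-dimensional subspaces of $\F^n$ has
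$\gb{n}{r}=\alpha(n,r)/\alpha(r,r)$ elements. With
$K_q=\prod_{j\geq1}(1-q^{-j})$, these products give, for $0\le u\le m$ and
$0\le r\le n$,
\begin{equation}\label{eq:est}
 K_q q^{mu}<\alpha(m,u)\le q^{mu},\qquad
 q^{r(n-r)}\le\gb{n}{r}<K_q^{-1}q^{r(n-r)}.
\end{equation}

\subsection{Rank Metric Codes}

A rank metric code is a subset of $\F^{m\times n}$, not necessarily linear,
with the distance $\rk({\bf X}-{\bf Y})$. Matrices act on column vectors, so
that ${\bf X}$ has row space $U$ if and only if $\ker{\bf X}=U^\perp$. For
$U\in E_u(q,n)$ there are $\alpha(m,u)$ such matrices, and hence there are
$\NR(u)=\gb{n}{u}\alpha(m,u)$ matrices of rank $u$. For $n\le m$, a code with
minimum distance $d$ is MRD if it has $q^{m(n-d+1)}$ codewords.

\subsection{Constant-Dimension Codes}

The subspace distance \cite{kk} and the injection distance \cite{sk} between
subspaces $V$ and $D$ are, respectively,
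\[
 \dim V+\dim D-2\dim(V\cap D)\qquad\mbox{and}\qquad
 \max\{\dim V,\dim D\}-\dim(V\cap D).
\]
A CDC is a subset of $E_r(q,n)$. If its minimum injection distance is $d$, then
its minimum subspace distance is $2d$, and distinct codewords meet in dimension
at most $r-d$.

Let $C\in E_r(q,n)$, and let $Z\subseteq C$ have dimension $z$. Then
\begin{equation}\label{eq:count}
 |\{V\in E_v(q,n):V\cap C=Z\}|=q^{(r-z)(v-z)}\gb{n-r}{v-z},
\end{equation}
because $V/Z$ is the graph of an arbitrary linear map into $C/Z$ from an
arbitrary $(v-z)$-dimensional subspace of a fixed complement of $C/Z$.

The lifting of ${\bf X}\in\F^{m\times n}$ is its graph
$\Gamma({\bf X})=\{(x,{\bf X}x):x\in\F^n\}\in E_n(q,n+m)$. This is the row
space of $({\bf I}_n\,|\,{\bf X}^T)$, so it agrees with the lifting of
\cite{skk} up to transposition. Since
$\dim(\Gamma({\bf X})\cap\Gamma({\bf Y}))=n-\rk({\bf X}-{\bf Y})$, lifting
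takes rank distance to injection distance. As in \cite{gy}, the lifting of an
MRD code is called a KK code.

\section{A Property of Random Subspaces}\label{sec:lemma}

\begin{lemma}\label{lemma:main}
Let $C$ be a codeword of a CDC in $E_r(q,n)$ with minimum injection distance
$d$, let $Z$ be a subspace of $C$, and let $V$ be uniform among the
$v$-dimensional subspaces with $V\cap C=Z$. For $r-d+1\le k\le v$,
\[
 \prob\{\dim(V\cap D)\ge k\mbox{ for some codeword }D\ne C\}
 \le\gb{v}{k}q^{-(n-r)(k-r+d-1)}.
\]
\end{lemma}

\begin{IEEEproof}
Put $l=r-d+1$, so that $l$ independent vectors lie in at most one codeword. Let
$g$ be uniform in the group of invertible linear maps of $\F^n$ that fix $C$
pointwise. By extension of bases, this group is transitive on the tuples of a
given length that are independent modulo $C$. We may therefore write $V=gV_0$
with $V_0$ fixed. By the union bound, it suffices to show for each of the
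$\gb{v}{k}$ subspaces $T\subseteq V_0$ of dimension $k$ that
\[
 \prob\{gT\mbox{ lies in a codeword other than }C\}\le q^{-(n-r)(k-l)}.
\]

If $\dim(T\cap C)\ge l$, this probability is zero. Otherwise, choose a basis of
$T$ that starts with a basis of $T\cap C$, and reveal its images
$x_1,\ldots,x_k$ under $g$ in order. At most one codeword $D$ contains
$x_1,\ldots,x_l$, and each later vector has to fall in this $D$. For $i>l$,
given its predecessors, $x_i$ is uniform outside the subspace
$S=C+\langle x_1,\ldots,x_{i-1}\rangle$. Now $D$ contains a fraction
$q^{-(n-r)}$ of $\F^n$, and at least that fraction of $S$, because $D\cap S$
has codimension at most $n-r$ in $S$. Hence it contains at most that fraction
of $\F^n\setminus S$. Multiplying over $i=l+1,\ldots,k$ completes the proof.
\end{IEEEproof}

\section{DEP of Rank Metric Codes}\label{sec:rank}

Let $\code\subseteq\F^{m\times n}$ have minimum distance $d$, and let the BDD
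have radius $t=\lfloor(d-1)/2\rfloor$. An \emph{equal row space channel}
\cite{gy} adds to the sent codeword ${\bf C}$ an error ${\bf E}$ whose
probability depends only on its row space. We write $\PR({\bf C},U,t)$ for the
DEP given that this row space is $U\in E_u(q,n)$, where $u\le\min\{m,n\}$.
Equal column space channels are handled by transposition. In all proofs we
translate the code so that ${\bf C}={\bf 0}$.

\begin{proposition}\label{prop:rank}
For every code $\code$ and all ${\bf C}$ and $U$,
\begin{equation}\label{eq:rank}
 \PR({\bf C},U,t)<K_q^{-2}q^{t(n-t)-m(d-1-t)}=
 \begin{cases}
  K_q^{-2}q^{-t(m-n+t)}&\mbox{if }d=2t+1,\\
  K_q^{-2}q^{-t(m-n+t)-m}&\mbox{if }d=2t+2.
 \end{cases}
\end{equation}
\end{proposition}

\begin{IEEEproof}
A matrix ${\bf E}$ has row space $U$ exactly when $\Gamma({\bf E})$ meets
$\Gamma({\bf 0})$ in $Z=U^\perp\times\{0\}$. It causes a decoder error exactly
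when $\Gamma({\bf E})$ meets another lifted codeword in dimension at least
$n-t$. By (\ref{eq:count}), there are $q^{u^2}\gb{m}{u}$ subspaces of dimension
$n$ that meet $\Gamma({\bf 0})$ in $Z$. The $\alpha(m,u)$ graphs form a
fraction $\alpha(u,u)q^{-u^2}>K_q$ of them. Lemma~\ref{lemma:main}, applied in
$\F^{n+m}$ with $r=v=n$ and $k=n-t$, thus gives
\[
 \PR({\bf C},U,t)\le K_q^{-1}\gb{n}{t}q^{-m(d-1-t)},
\]
and (\ref{eq:rank}) follows from (\ref{eq:est}).
\end{IEEEproof}

We turn to the other assertions of \cite[Proposition 1]{gy}. Let $A_W({\bf C})$
be the number of codewords ${\bf D}$ such that ${\bf D}-{\bf C}$ has row space
$W$. Among the matrices at distance $s$ from a fixed matrix with row space
$W\in E_w(q,n)$, let $\gR(U,s,W)$ have row space $U$ and let $\JR(u,s,w)$ have
rank $u$. Neither number depends on the choice of the fixed matrix: matrices
with the same row space differ by an invertible left factor, and matrices with
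the same rank differ by invertible factors on both sides. Put
\[
 p_w=\frac{1}{\NR(u)}\sum_{s=0}^t\JR(u,s,w),
\]
the probability that a uniform matrix of rank $u$ is within distance $t$ of a
fixed matrix of rank $w$.

\begin{proposition}\label{prop:rank_exact}
The DEP is zero for $u<d-t$. For all $u$,
\begin{align}
 \PR({\bf C},U,t)
 &=\frac{1}{\alpha(m,u)}\sum_{w=d}^{\min\{m,n\}}\sum_{W\in E_w(q,n)}
   A_W({\bf C})\sum_{s=0}^t\gR(U,s,W)\label{eq:rank_exact}\\
 &\le\sum_{w=d}^{\min\{m,n\}}\gb{n}{w}\alpha(m,w-d+1)\,p_w,
   \label{eq:rank_mid}
\end{align}
and the last sum also obeys the bound (\ref{eq:rank}). For an MRD code with
$n\le m$, linear or not, the number $M(d,w)$ of codewords at distance $w$ from
${\bf C}$ depends only on the parameters, and the DEP equals
\begin{equation}\label{eq:mrd}
 \PM(U,t)=\sum_{w=d}^nM(d,w)\,p_w.
\end{equation}
\end{proposition}

See Appendix~\ref{app:rank_exact} for the proof. To compare (\ref{eq:rank_mid})
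with (\ref{eq:mrd}), set $H_2=7/2$ and $H_q=(q-1)/(q-2)$ for $q>2$. These
constants come from \cite[Proposition 15]{crc}, which \cite{gy} quotes at this
point. We prove the required inequality in Appendix~\ref{app:H}.

\begin{lemma}\label{lemma:H}
Let $d\le w\le n\le m$, and suppose that $q>2$, $n<m$, or $d\ne m-1$. Then
$\gb{n}{w}\alpha(m,w-d+1)<H_qM(d,w)$.
\end{lemma}

\begin{corollary}\label{cor:mrd}
Let $n\le m$ and $u\ge d-t$, and suppose that $q>2$, $n<m$, or $d\ne m-1$. Then
every code with minimum distance $d$ satisfies
$\PR({\bf C},U,t)<H_q\PM(U,t)$.
\end{corollary}

\begin{IEEEproof}
Compare (\ref{eq:rank_mid}) and (\ref{eq:mrd}) term by term using
Lemma~\ref{lemma:H}. The inequality is strict because $p_w>0$ for
$w=\max\{u,d\}$, as diagonal matrices show.
\end{IEEEproof}

The next result, proved in Appendix~\ref{app:tight}, shows that the exponent in
(\ref{eq:rank}) cannot be improved; compare \cite[Proposition 2]{gy}.

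\begin{proposition}\label{prop:rank_tight}
If $n\le m$ and $u=d-t$, then $\PM(U,t)\ge q^{t(n-t)-m(d-1-t)}$.
\end{proposition}

\section{DEP of CDCs over a Symmetric Operator Channel}\label{sec:cdc}

\subsection{A Common Form for the Two Decoders}

Let $\code\subseteq E_r(q,n)$ have minimum injection distance $d$. Following
\cite{gy} we take $2r\le n$, although Proposition~\ref{prop:cdc} does not use
this. Suppose that $C\in\code$ is sent, and condition on the received space $V$
having dimension $v$ and subspace distance $u$ from $C$. On a \emph{symmetric
operator channel} \cite{gy}, $V$ is then uniform among all such subspaces,
whose number we denote by $\NS(r,v,u)$.

The BDD with subspace radius $d-1$ and the BDD with injection radius
$t=\lfloor(d-1)/2\rfloor$ both return $D$ exactly when $\dim(V\cap D)\ge k$,
where, respectively,
\[
 k=\left\lceil\frac{r+v-d+1}{2}\right\rceil\qquad\mbox{and}\qquad
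 k=\max\{r,v\}-t.
\]
If $|v-r|$ exceeds the radius, then $k>\min\{r,v\}$ and the DEP is zero.
Otherwise
\begin{equation}\label{eq:k}
 \frac{r+v-d+1}{2}\le k\le\min\{r,v\}.
\end{equation}
For any integer $k$ in this range we write $\PC(C,u,v;k)$ for the DEP, and we
put
\[
 e=(n-r)(k-r+d-1)-k(v-k).
\]

\begin{proposition}\label{prop:cdc}
Every CDC satisfies $\PC(C,u,v;k)<K_q^{-1}q^{-e}$.
\end{proposition}

\begin{IEEEproof}
By (\ref{eq:k}), $k\ge r-d+1+(v-k)\ge r-d+1$. Condition on $V\cap C$, and apply
Lemma~\ref{lemma:main} and (\ref{eq:est}).
\end{IEEEproof}

\subsection{Bounded Subspace Distance Decoders}

Put $a=(d-1+v-r)/2$ and $b=(d-1-v+r)/2$. Then $k=r-b$ if $d-1+r-v$ is even, and
$k=r-b+\frac12$ if it is odd. Substitution gives
\[
 e=\begin{cases}
  a(n-2r+b)&\mbox{if }d-1+r-v\mbox{ is even},\\
  a(n-2r+b)+\frac12\left(n-d+1+\frac12\right)&\mbox{if }d-1+r-v\mbox{ is odd}.
 \end{cases}
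\]
The bound proved for liftings in \cite[Proposition 5]{gy} is $L_qq^{-e}$ with
this same $e$, where $L_q=K_q^{-2}\sum_{i\ge0}q^{-3i^2/4}$. Since
$K_q^{-1}<L_q$, it follows from Proposition~\ref{prop:cdc}.

\subsection{Bounded Injection Distance Decoders}

Put $\delta=v-r$. Substituting $k=\max\{r,v\}-t$ gives, for either sign of
$\delta$,
\[
 e=\left(t+\frac{\delta}{2}\right)\left(n-2r+t-\frac{\delta}{2}\right)
  +\frac{|\delta|}{2}\left(n-2t+\frac{|\delta|}{2}\right)+(d-1-2t)(n-r).
\]
The bound for liftings in \cite[Proposition 8]{gy} is again $L_qq^{-e}$, so it
too follows from Proposition~\ref{prop:cdc}.

\subsection{Exact Expressions and KK Codes}

Let $A_w(C)$ be the number of codewords at injection distance $w$ from $C$. For
$D\in E_r(q,n)$ at that distance, let $\JS(u,s,2w;r,r,v)$ count the
$v$-dimensional subspaces at subspace distances $u$ from $C$ and $s$ from $D$.
This number is well defined, since $\mathrm{GL}_n(\F)$ is transitive on such
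pairs $(C,D)$. The probability that $\dim(V\cap D)\ge k$ is then
\[
 \pi_w=\frac{1}{\NS(r,v,u)}\sum_{s=0}^{\tau}\JS(u,s,2w;r,r,v),
 \qquad\mbox{where }\tau=r+v-2k\le d-1.
\]
For the injection decoder, $\tau=2t-|v-r|$. For the subspace decoder the sum
may be extended to $s=d-1$, because only terms with $s\equiv r+v\pmod 2$ are
nonzero.

\begin{proposition}\label{prop:cdc_exact}
The DEP is zero for $u<2d-\tau$. For all $u$,
\begin{equation}\label{eq:cdc_exact}
 \PC(C,u,v;k)=\sum_{w=d}^rA_w(C)\,\pi_w.
\end{equation}
If $\code$ is a lifting, then
\begin{equation}\label{eq:cdc_mid}
 \PC(C,u,v;k)\le\sum_{w=d}^r\gb{r}{w}\alpha(n-r,w-d+1)\,\pi_w<K_q^{-2}q^{-e}.
\end{equation}
\end{proposition}

See Appendix~\ref{app:cdc_exact} for the proof. Let $\PK(u,v;k)$ denote the DEP
of a KK code with the same parameters.

\begin{corollary}\label{cor:kk}
Suppose that $q>2$, $r<n-r$, or $d\ne n-r-1$. Then every lifting satisfies
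$\PC(C,u,v;k)<H_q\PK(u,v;k)$, unless both sides are zero.
\end{corollary}

\begin{IEEEproof}
A KK code has $A_w(C)=M(d,w)$, computed in $\F^{(n-r)\times r}$. Compare
(\ref{eq:cdc_mid}) with (\ref{eq:cdc_exact}) for this code term by term, using
Lemma~\ref{lemma:H}.
\end{IEEEproof}

Finally, Proposition~\ref{prop:cdc} is tight up to a scalar for both decoders;
compare \cite[Proposition 6]{gy}. The proof is in Appendix~\ref{app:tight}.

\begin{proposition}\label{prop:cdc_tight}
If $u=2d-\tau$, then $\PK(u,v;k)>K_qq^{-e}$.
\end{proposition}

\appendices

\section{Proof of Proposition~\ref{prop:rank_exact}}\label{app:rank_exact}

The first claim is the triangle inequality, and (\ref{eq:rank_exact}) holds
because the decoding balls are disjoint. Consider the total weight
\[
 \frac{1}{\alpha(m,u)}\sum_{W\in E_w(q,n)}\sum_{s=0}^t\gR(U,s,W)
\]
that (\ref{eq:rank_exact}) gives to the spaces of dimension $w$. Right
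multiplication by $\mathrm{GL}_n(\F)$ shows that it is the same for all
$U\in E_u(q,n)$. It thus equals its average over $U$, which is $\gb{n}{w}p_w$.
For (\ref{eq:rank_mid}) and (\ref{eq:mrd}) it remains to study
$A_W=A_W({\bf 0})$.

After a change of basis, the codewords with row space $W$ have $w$ independent
columns followed by zero columns. Two of them cannot agree in the first
$w-d+1$ columns. Hence
\begin{equation}\label{eq:AW}
 A_W\le\alpha(m,w-d+1),
\end{equation}
which gives (\ref{eq:rank_mid}).

For independent vectors $x_1,\ldots,x_{n-d+1}$, the map
\begin{equation}\label{eq:bij}
 {\bf D}\mapsto({\bf D}x_1,\ldots,{\bf D}x_{n-d+1})
\end{equation}
is injective on any code with minimum distance $d$. For an MRD code it is
therefore a bijection onto $(\F^m)^{n-d+1}$. So the number
$\sum_{W'\subseteq W}A_{W'}$ of codewords vanishing on $W^\perp$ is
$q^{m(w-d+1)}$ for $w\ge d$, and it is $1$ for $w<d$. By induction on $w$, we
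recover the known fact \cite{delsarte,gabidulin,gr} that $A_W$ depends only on
$w$ and the parameters. Thus $A_W=M(d,w)/\gb{n}{w}$, which gives
(\ref{eq:mrd}). In particular, $A_W=q^m-1$ for $w=d$.

Last, we compare the two upper bounds. By (\ref{eq:est}), the coefficient of
$p_w$ in (\ref{eq:rank_mid}) is at most $K_q^{-1}q^{-m(d-1)}\NR(w)$. The sum
$\sum_{w\ge0}\NR(w)p_w$ is the expected number of matrices within distance $t$
of a random matrix of rank $u$, that is, the number of matrices of rank at most
$t$. Each of these has its rows in some $t$-dimensional space, so there are at
most $\gb{n}{t}q^{mt}<K_q^{-1}q^{t(n-t)+mt}$ of them. The product of the two
estimates is the bound in (\ref{eq:rank}).\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lemma:H}}\label{app:H}

The proof uses Bonferroni-type inequalities, which amount to truncating the
inclusion--exclusion formula for $M(d,w)$ of \cite{delsarte,gabidulin}.

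Put $l=w-d+1$ and $\beta_i=\alpha(m,i)q^{-mi}$, so that
$1>\beta_1\ge\beta_2\ge\cdots$. Let ${\bf D}$ be uniform among the $q^{ml}$ MRD
codewords whose last $n-w$ columns vanish. Regard it as an $m\times w$ matrix,
and let $X=|\ker{\bf D}|$. Since $M(d,w)=\gb{n}{w}q^{ml}\,\prob\{X=1\}$, we
must show that $H_q\prob\{X=1\}>\beta_l$. By the bijection (\ref{eq:bij}), any
$i\le l$ independent vectors of $\F^w$ all lie in $\ker{\bf D}$ with
probability $q^{-mi}$.

A union bound over the lines of $\F^w$ gives $\prob\{X=1\}>1-q^{w-m}/(q-1)$.
This suffices if $q>2$ or $w<m$.

Now let $q=2$ and $w=n=m$, so that $l\ne2$ by hypothesis. If $l=1$, every
nonzero ${\bf D}$ is invertible and $\prob\{X=1\}=\beta_1$. If $l\ge3$,
consider
\[
 \frac{(2-X)(4-X)(8-X)}{21}
 =1-(X-1)+\frac{(X-1)(X-2)}{3}-\frac{(X-1)(X-2)(X-4)}{21}.
\]
The left side is $1$ at $X=1$ and at most $0$ at all other powers of $2$. The
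quantities $X-1$, $(X-1)(X-2)$, and $(X-1)(X-2)(X-4)$ count the independent
tuples of lengths $1$, $2$, and $3$ in $\ker{\bf D}$, so their means are
$\beta_1$, $\beta_2$, and $\beta_3$. Therefore
\[
 \prob\{X=1\}\ge1-\beta_1+\frac{\beta_2}{3}-\frac{\beta_3}{21}
 >\frac27\beta_3\ge\frac27\beta_l,
\]
as required.\hfill$\blacksquare$

\section{Proof of Proposition~\ref{prop:cdc_exact}}\label{app:cdc_exact}

The first claim and (\ref{eq:cdc_exact}) again follow from the triangle
inequality and the disjointness of the decoding balls. Summing (\ref{eq:AW})
over $W$, for a code in $\F^{(n-r)\times r}$, gives the first inequality in
(\ref{eq:cdc_mid}).

By (\ref{eq:count}) and (\ref{eq:est}),
$\NS(r,r,2w)=\gb{r}{w}q^{w^2}\gb{n-r}{w}\ge\gb{r}{w}q^{(n-r)w}$. So the
coefficient of $\pi_w$ in (\ref{eq:cdc_mid}) is at most
$q^{-(n-r)(d-1)}\NS(r,r,2w)$. The sum $\sum_{w\ge0}\NS(r,r,2w)\pi_w$ is the
expected number of $D\in E_r(q,n)$ that contain a $k$-dimensional subspace of
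$V$. This is at most $\gb{v}{k}\gb{n-k}{r-k}<K_q^{-2}q^{k(v-k)+(n-r)(r-k)}$,
and the second inequality follows.\hfill$\blacksquare$

\section{Proof of Propositions~\ref{prop:rank_tight}
and~\ref{prop:cdc_tight}}\label{app:tight}

In both cases we exhibit enough received words that are decoded to a nearest
neighbor of the sent codeword.

For Proposition~\ref{prop:rank_tight}, the space $Z=U^\perp$ has dimension
$n-d+t$. Choose a subspace $Y\subseteq Z$ of dimension $n-d$, one of the
$q^m-1$ codewords ${\bf D}$ with kernel $Y$, and one of the $q^{t(d-t)}$
complements $T/Y$ of $Z/Y$ in $\F^n/Y$. The matrix ${\bf E}$ that vanishes on
$Z$ and agrees with ${\bf D}$ on $T$ satisfies $\ker{\bf E}=Z$ and
$\ker({\bf E}-{\bf D})=T$. As $\dim T=n-t$, it is decoded to ${\bf D}$, and so
it determines all three choices. Using (\ref{eq:est}) and
\begin{equation}\label{eq:alpha}
 \alpha(m,i)\le(q^m-1)q^{m(i-1)}\qquad(i\ge1),
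\end{equation}
we obtain
\[
 \PM(U,t)\ge\frac{\gb{n-d+t}{t}(q^m-1)q^{t(d-t)}}{\alpha(m,d-t)}
 \ge q^{t(n-t)-m(d-1-t)}.
\]

For Proposition~\ref{prop:cdc_tight}, condition on $V\cap C=Z$. Its dimension
is $z=r-d+v-k$, and $\epsilon=v-z=k-r+d$ lies between $1$ and $d$. Choose a
subspace $Y\subseteq Z$ of dimension $r-d$, one of the $q^{n-r}-1$ codewords
$D$ with $C\cap D=Y$, and one of the $\gb{d}{\epsilon}$ spaces $T$ of dimension
$k$ with $Y\subseteq T\subseteq D$. Then $Z+T$ has dimension $v$, meets $C$ in
$Z$, and meets $D$ in $T$. It is decoded to $D$, and so it determines all three
choices. By (\ref{eq:count}), (\ref{eq:est}), and (\ref{eq:alpha}),
\begin{align*}
 \PK(u,v;k)&\ge\gb{z}{r-d}
 \frac{(q^{n-r}-1)\,\alpha(d,\epsilon)}
      {q^{(d-v+k)\epsilon}\,\alpha(n-r,\epsilon)}\\
 &>K_q\,q^{(r-d)(v-k)+(v-k)\epsilon-(n-r)(\epsilon-1)}=K_qq^{-e}.
\end{align*}
This completes the proof.\hfill$\blacksquare$

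\end{document}
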